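\documentclass[prd,aps,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{Optimal steady-state entanglement in a Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two separated two-level atoms held on the rotation axis of a Kerr black hole of mass $M$ and angular momentum $aM$. The atoms are coupled to a massless scalar field in the Unruh state through transitions that carry $m$ units of angular momentum, and their evolution is described by the Born-Markov master equation. We show that they always relax to a unique steady state, and that the supremum of its concurrence over positions, energy gaps and couplings is exactly $[1+\exp(-2\pi ma/\sqrt{M^2-a^2})]^{-1}$. This equals $1/2$ for a nonrotating hole or a monopole transition. It exceeds $1/2$ in all other cases, and for a dipole transition it is above $0.99$ when $a\geq0.6M$. The supremum is approached by atoms on opposite sides of the hole and arbitrarily far apart. Superradiance is therefore a source of almost maximal entanglement, whatever the initial state of the atoms. The upper bound follows from a sharp inequality for two qubits subject to arbitrary correlated loss and gain. We also treat the Boulware and Candelas-Chrzanowski-Howard states, and show that the loss of complete positivity in the Frolov-Thorne state comes from its two-point function and not from the Markovian approximation.
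\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An environment usually destroys entanglement, but an environment shared by two atoms can also create it. This observation has a natural place in relativistic quantum information, where the environment is a quantum field whose state is shaped by acceleration or by gravity. Benatti and Floreanini showed that the Unruh effect leaves two accelerated atoms asymptotically entangled~\cite{BF}, and Hu and Yu obtained the corresponding result for Hawking radiation outside a Schwarzschild black hole~\cite{HuYu}.

Rotation adds superradiance and its spontaneous counterpart, the Unruh-Starobinskii effect~\cite{Sta,Unruh74}. Menezes~\cite{Men} extended the open-system analysis to the Kerr spacetime. For two atoms at the same point, prepared in a product state, he found an asymptotic concurrence of at most $1/2$, which superradiance lowers. He also found that complete positivity can fail in the Frolov-Thorne state, and raised the possibility that the Markovian approximation is responsible. Separated atoms were left for future work. That extension matters, because at zero separation the singlet population is conserved and the asymptotic entanglement is a memory of the initial state. In a thermal environment it becomes a transient once the two worldlines differ (see, for example, Ref.~\cite{AF}).

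Entanglement that is independent of the initial state requires an environment out of equilibrium. It has been found for closely spaced detectors in circular motion in flat spacetime~\cite{ZHY}. In quantum optics, symmetric arrangements of thermal reservoirs reach a concurrence of $1/3$~\cite{Cam,BA}, a value that a reservoir at negative temperature can surpass~\cite{Tac}; related results are given in Refs.~\cite{Sauer,Hou}. Kraus and Cirac showed that two-mode squeezed light can drive two qubits into a nearly maximally entangled dark state~\cite{KC}, and equivalent dissipators can be synthesized in other ways~\cite{GLC}. Closest to our construction is the work of Kleinherbers, Kelly and Tserkovnyak~\cite{KKT}, who obtained such a dark state from pair creation in a one-dimensional magnetic analog of a horizon. For the Kerr black hole itself, Agullo {\it et al.}~\cite{Agullo} have quantified the entanglement that superradiance generates among field modes. We know of no result showing that localized atoms outside a black hole can be kept highly entangled, or determining how much entanglement is possible.

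In this work we answer both questions for atoms on the rotation axis. Let their transitions have Killing energy $\omega>0$ and carry $m\geq0$ units of angular momentum along the spin of the hole. We prove that, in the Unruh state, two atoms at distinct points have a unique steady state, whose concurrence obeys
\beq
{\cal C}\leq\frac{1}{e^{(\omega-m\Omega_H)/T}+1},
\label{fermi}
\eeq
where $\Omega_H$ and $T$ are the angular velocity and the temperature of the horizon. We then show that this bound is approached at low frequency, so that
\beq
\sup{\cal C}=\frac{1}{1+q},\qquad
q\equiv e^{-m\Omega_H/T}=\exp\left(-\frac{2\pi ma}{\sqrt{M^2-a^2}}\right).
\label{main}
\eeq
The supremum is taken over the positions on the axis, the gaps and the coupling constants. The dark-state mechanism that we use is that of Refs.~\cite{KC,KKT}. What is new is the upper bound, and the proof that pointlike atoms in the four-dimensional Kerr geometry approach it when all field modes and the field-induced exchange interaction are retained. As in Ref.~\cite{Men}, all statements about the atoms are made within the weak-coupling master equation.

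In Sec.~\ref{model} we describe the atoms and the field. In Sec.~\ref{master} we write down the master equation and prove a general bound on its stationary entanglement. Section~\ref{results} establishes Eqs.~(\ref{fermi}) and~(\ref{main}) and then treats the three other vacuum states considered in Ref.~\cite{Men}. We conclude in Sec.~\ref{conclude}. The Appendix contains the estimates of the mode sums. We set $\hbar=c=k_B=G=1$.

\section{Separated qubits and the scalar field on the axis of a rotating black hole}
\label{model}

In Boyer-Lindquist coordinates the metric is
\beq
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma}\bigl[(r^2+a^2)d\phi-a\,dt\bigr]^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\eeq
with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$ and $r_\pm=M\pm\sqrt{M^2-a^2}$. We assume $0\leq a<M$ and write
\beq
D=r_+-r_-,\qquad \Omega_H=\frac{a}{r_+^2+a^2},\qquad
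T=\frac{D}{4\pi(r_+^2+a^2)},\qquad \bar\omega=\omega-m\Omega_H.
\eeq

The massless wave equation has solutions $e^{-i\omega t+im\phi}S_l(\theta)R_l(r)$ with $l\geq|m|$. The function $S_le^{im\phi}$ is an eigenfunction of $-\nabla^2_{S^2}+a^2\omega^2\sin^2\theta$, with eigenvalue $E_l$. We take $S_l$ real, with $\int_0^\pi S_l^2\sin\theta\,d\theta=1$. The radial equation is
\beq
(\Delta R')'=Q_lR,\qquad Q_l=E_l-2am\omega-\frac{K^2}{\Delta},\qquad K=(r^2+a^2)\omega-am.
\label{radial}
\eeq
Let $K_+=K(r_+)=(r_+^2+a^2)\bar\omega$, let $z=D^{-1}\ln[(r-r_+)/(r-r_-)]$, and let $r_*$ be the tortoise coordinate. We define two solutions and their Wronskian by
\beq
R^H_l\sim e^{-iK_+z}\quad(r\to r_+),\qquad
R^\infty_l\sim\frac{e^{i\omega r_*}}{r}\quad(r\to\infty),\qquad
{\cal W}_l=\Delta\bigl(R^H_lR^{\infty\,\prime}_l-R^{H\,\prime}_lR^\infty_l\bigr).
\eeq
Mode stability on the real axis states that ${\cal W}_l\neq0$ for real $\omega\neq0$~\cite{Whiting,SR}. Up to phases, the radial parts of the usual in and up modes are $2\omega R^H_l/{\cal W}_l$ and $2\bar\omega(r_+^2+a^2)^{1/2}R^\infty_l/{\cal W}_l$.

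In the Unruh state the in modes are empty and the up modes are thermally populated with respect to $\bar\omega$~\cite{Unruh76,OW,Men}. Combining the two signs of the frequency, its Wightman function reads
\begin{align}
\langle\varphi(x)\varphi(x')\rangle={}&\frac{1}{2\pi^2}\sum_{l,m}\int_{-\infty}^{\infty}d\omega\,
e^{-i\omega(t-t')+im(\phi-\phi')}\frac{S_l(\theta)S_l(\theta')}{|{\cal W}_l|^2}
\nonumber\\
&\times\left[\omega\,\Theta(\omega)R^H_l(r)\overline{R^H_l(r')}
+\frac{K_+}{1-e^{-\bar\omega/T}}R^\infty_l(r)\overline{R^\infty_l(r')}\right],
\label{wightman}
\end{align}
where $\Theta$ is the step function.

We place two qubits, $j=1,2$, at distinct points of the axis. They have radii $r_j>r_+$, and $\epsilon_j=+1$ or $-1$ according to whether $\theta_j=0$ or $\pi$. Their worldlines are static and have zero angular momentum, so they belong to both families of trajectories studied in Ref.~\cite{Men}. The real and imaginary parts of $\zeta=(r^2+a^2)^{1/2}\sin\theta\,e^{i\phi}$ are transverse coordinates, orthonormal on the axis. From now on $m\geq0$ is fixed. The Hamiltonian of the qubits with respect to $t$, including their coupling to the field, is
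\beq
\sum_j\omega_j\,\sigma_j^+\sigma_j^-+\sum_jg_j\bigl(\sigma_j^+\Phi_j+\sigma_j^-\Phi_j^\dagger\bigr),
\qquad
\Phi_j=\frac{1}{m!}\,\frac{\partial^m\varphi}{\partial\zeta^m}\bigg|_{\text{qubit }j}.
\label{coupling}
\eeq
Redshift factors are absorbed in the gaps $\omega_j$ and in the couplings $g_j>0$. The gaps are resonant, $\omega_j=\omega+O(g^2)$ with $\omega>0$.

For $m=0$, Eq.~(\ref{coupling}) is the Unruh-DeWitt coupling $\sigma^x\varphi$, a transverse component of the coupling used in Ref.~\cite{Men}. For $m=1$ it is a circular dipole transition, such as that between an $s$ level and one Zeeman component of a $p$ level. In general $\Phi_j$ selects the modes of azimuthal number $m$, and replaces $S_l(\theta)e^{im\phi}$ by
\beq
b_{lj}=\frac{\epsilon_j^{\,l-m}Z_l}{(r_j^2+a^2)^{m/2}},\qquad
Z_l=\lim_{\theta\to0}\frac{S_l(\theta)}{\sin^m\theta}.
\eeq
Here $Z_l\neq0$, since it is the leading Frobenius coefficient of a nonzero regular solution.

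\section{The master equation and a bound on stationary entanglement}
\label{master}

In the weak-coupling limit~\cite{Davies}, and in a frame rotating with the mean gap, the qubits obey
\beq
\frac{d\rho}{dt}=-i[H,\rho]
+\sum_{j,k}V_{jk}\Bigl(\sigma_k^-\rho\,\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_k^-,\rho\}\Bigr)
+\sum_{j,k}U_{jk}\Bigl(\sigma_j^+\rho\,\sigma_k^--\tfrac12\{\sigma_k^-\sigma_j^+,\rho\}\Bigr).
\label{lindblad}
\eeq
The Kossakowski matrices for loss and gain are
\beq
V_{jk}=g_jg_k\int_{-\infty}^\infty dt\,e^{i\omega t}\langle\Phi_j(t)\Phi_k^\dagger(0)\rangle,\qquad
U_{jk}=g_jg_k\int_{-\infty}^\infty dt\,e^{i\omega t}\langle\Phi_k^\dagger(0)\Phi_j(t)\rangle,
\eeq
and the Hamiltonian is
\beq
H=\delta\,(\sigma_1^+\sigma_1^--\sigma_2^+\sigma_2^-)+J(\sigma_1^+\sigma_2^-+\sigma_2^+\sigma_1^-).
\eeq
The detuning $\delta$ includes the single-atom Lamb shifts and is a free parameter. The exchange coupling $J$ is fixed by the Hermitian part of the retarded Green function of the field, and does not depend on the field state. The radial Green function is symmetric in its two arguments, so $J$ is real. For $r_1>r_2$,
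\beq
J=-\frac{g_1g_2}{2\pi}\,\mathrm{Re}\sum_{l\geq m}b_{l1}b_{l2}\,G_l(r_2,r_1),\qquad
G_l(r,r')=-\frac{R^H_l(r_<)R^\infty_l(r_>)}{{\cal W}_l}.
\label{exchange}
\eeq

{\it If $V$ is positive definite, the steady state is unique.} Indeed, the support of a steady state is invariant under the jump operators. These include $\sigma_1^-$ and $\sigma_2^-$ in their span, so the support contains the ground state $|00\rangle$. If there were two steady states, the positive and negative parts of their difference would be stationary and would have orthogonal supports, which is impossible. In finite dimension, a unique steady state attracts every initial state~\cite{SW}.

Equation~(\ref{lindblad}) is invariant under the rotations generated by $N=\sum_j\sigma_j^+\sigma_j^-$, so a unique steady state commutes with $N$. For a unit vector $x\in\mathbb{C}^2$, write $|x\rangle=x_1|10\rangle+x_2|01\rangle$. The steady state then has the form
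\beq
\rho=p_0|00\rangle\langle00|+p_x|x\rangle\langle x|+p_y|y\rangle\langle y|+p_2|11\rangle\langle11|,
\qquad p_x\geq p_y,
\eeq
with $x,y$ orthonormal. Its concurrence~\cite{Wootters} is
\beq
{\cal C}=\max\bigl\{0,\;c\,(p_x-p_y)-2\sqrt{p_0p_2}\bigr\},\qquad c=2|x_1x_2|\leq1.
\label{conc}
\eeq
Define $\tilde x=(\bar x_2,\bar x_1)$. The vectors $\tilde x,\tilde y$ are also orthonormal, with $|x^\dagger\tilde x|=c$ and $|x^\dagger\tilde y|=s\equiv\sqrt{1-c^2}$. The transition rates that follow from Eq.~(\ref{lindblad}) are
\beq
|00\rangle\to|x\rangle:\ x^\dagger Ux,\qquad
|x\rangle\to|00\rangle:\ x^\dagger Vx,\qquad
|x\rangle\to|11\rangle:\ \tilde x^\dagger U\tilde x,\qquad
|11\rangle\to|x\rangle:\ \tilde x^\dagger V\tilde x,
\label{rates}
\eeq
and likewise for $y$.

We now prove the following statement, which does not depend on the origin of the noise. {\it Let $H$ in Eq.~(\ref{lindblad}) be any Hamiltonian commuting with $N$. Allow also any dephasing terms $-[O,[O,\rho]]$, with $O$ Hermitian and commuting with $N$. Suppose that the steady state is unique and that $0\leq U\leq\Lambda V$ as matrices, for some $\Lambda>0$. Then}
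\beq
{\cal C}\leq\frac{\Lambda}{1+\Lambda}.
\label{bound}
\eeq

We may assume that $\hat U=U/\Lambda$ and $W=V-\hat U$ are positive definite. Otherwise we add $\varepsilon\Lambda$ to $U$ and $2\varepsilon$ to $V$. As $\varepsilon\to0$, every limit point of the perturbed steady states is the original steady state, and ${\cal C}$ is continuous. By Eq.~(\ref{conc}), it suffices to show that $p_x-p_y\leq\Lambda/(1+\Lambda)$.

Take the diagonal elements of the stationarity condition in the eigenbasis of $\rho$. The Hamiltonian drops out exactly, leaving the balance equations for the rates~(\ref{rates}). Dephasing adds transitions between $|x\rangle$ and $|y\rangle$ with equal rates in the two directions. Set
\beq
\alpha=p_x-\Lambda p_0,\qquad\beta=\Lambda p_x-p_2,\qquad\eta=\Lambda p_y-p_2.
\eeq
Let $I$ be the net probability current from $|x\rangle$ to $|00\rangle$, and $I'$ the net current from $|11\rangle$ to $|x\rangle$. Balance at $|00\rangle$ and at $|11\rangle$ gives two expressions for each:
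\begin{align}
I&=x^\dagger(\alpha\hat U+p_xW)x=y^\dagger\bigl[(\Lambda p_0-p_y)\hat U-p_yW\bigr]y,
\label{I1}\\
I'&=\tilde x^\dagger(p_2W-\beta\hat U)\tilde x=\tilde y^\dagger(\eta\hat U-p_2W)\tilde y.
\label{I2}
\end{align}
Balance at $|x\rangle$ gives $I'\geq I$, because $p_x\geq p_y$.

Suppose that $p_x-p_y>\Lambda/(1+\Lambda)$. Since the four probabilities sum to one, this is equivalent to
\beq
\alpha>(1+2\Lambda)p_y+\Lambda p_2.
\eeq
Hence $I'\geq I>0$. The last members of Eqs.~(\ref{I1}) and~(\ref{I2}) then force $\Lambda p_0>p_y$ and $\eta>0$. It follows that
\beq
p_x>\alpha>\Lambda p_y>p_2,\qquad\beta>\Lambda(p_x-p_y)>\Lambda\alpha,
\eeq
and therefore
\beq
\frac1\alpha+\frac1\beta<\frac{1+\Lambda}{\Lambda\alpha}<\frac{1}{\Lambda p_y}\leq\frac{p_x-p_2}{p_x\eta}.
\label{key}
\eeq

Put $Y=p_x-c^2p_2>0$ and $\chi=p_xs^2/Y$, so that $1-\chi=c^2(p_x-p_2)/Y$ and $0\leq\chi\leq1$. We use the first expression for $I$, and average the two expressions for $I'$ with weights $1-\chi$ and $\chi$. With $\Pi_x=xx^\dagger$, this gives
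\beq
I-I'=\Tr(\hat UM_U)+\Tr(WM_W),
\eeq
where
\beq
M_U=\alpha\Pi_x+(1-\chi)\beta\,\Pi_{\tilde x}-\chi\eta\,\Pi_{\tilde y},\qquad
M_W=p_x\Pi_x-(1-\chi)p_2\Pi_{\tilde x}+\chi p_2\Pi_{\tilde y}.
\eeq
Both traces are positive, since $\Tr M_U\geq\alpha-\eta$ and $\Tr M_W\geq p_x-p_2$. The determinants follow from the identity
\beq
\det(k_1\Pi_x+k_2\Pi_{\tilde x}+k_3\Pi_{\tilde y})=k_2k_3+k_1(k_2s^2+k_3c^2).
\eeq
One finds $\det M_W=p_xp_2^3s^4c^2/Y^2\geq0$. Using $Y\geq p_x-p_2$ and Eq.~(\ref{key}), one also finds
\begin{align}
\det M_U&=\frac{s^2c^2}{Y}\left\{\alpha\bigl[(p_x-p_2)\beta-p_x\eta\bigr]-\frac{p_x(p_x-p_2)}{Y}\beta\eta\right\}
\nonumber\\
&\geq\frac{s^2c^2p_x\alpha\beta\eta}{Y}\left[\frac{p_x-p_2}{p_x\eta}-\frac1\beta-\frac1\alpha\right]\geq0.
\end{align}
Thus $M_U$ and $M_W$ are nonzero positive semidefinite matrices, and $I>I'$. This contradicts $I'\geq I$ and proves Eq.~(\ref{bound}).

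The number $\Lambda$ is the largest ratio of gain to loss among all collective channels. An environment without population inversion has $\Lambda\leq1$, and cannot sustain a concurrence above $1/2$ in a unique steady state of this class of equations. We shall see below that Eq.~(\ref{bound}) is sharp for every $\Lambda$.

\section{Asymptotic entanglement and complete positivity: qubits on the rotation axis}
\label{results}

\subsection{The Unruh vacuum state}

We insert Eq.~(\ref{wightman}) in the definitions of $V$ and $U$. Reversing the signs of $\omega$ and $m$ conjugates the radial functions, so that
\beq
V=A+e^{\bar\omega/T}U,
\label{VAU}
\eeq
with
\beq
A_{jk}=\frac{\omega}{\pi}g_jg_k\sum_{l\geq m}b_{lj}b_{lk}\frac{R^H_l(r_j)\overline{R^H_l(r_k)}}{|{\cal W}_l|^2},\qquad
U_{jk}=\frac{{\cal N}}{\pi}g_jg_k\sum_{l\geq m}b_{lj}b_{lk}\frac{R^\infty_l(r_j)\overline{R^\infty_l(r_k)}}{|{\cal W}_l|^2}.
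\label{AU}
\eeq
The weight ${\cal N}=K_+/(e^{\bar\omega/T}-1)$ is positive for either sign of $\bar\omega$, and is defined by continuity at $\bar\omega=0$. Hence $A$ and $U$ are positive semidefinite.

The matrix $V$ is positive definite. To see this, suppose that $x^\dagger Vx=0$. Then $\sum_j\bar x_jg_jb_{lj}R(r_j)=0$ holds for $R=R^H_l$ and for $R=R^\infty_l$, and hence for every solution of Eq.~(\ref{radial}) and every $l$. If $r_1\neq r_2$, choose $l$ so large that $Q_l>0$ between the two radii. The values $R(r_1)$ and $R(r_2)$ can then be prescribed freely, so $x=0$. If $r_1=r_2$, the qubits lie on opposite poles. The cases $l=m$ and $l=m+1$ give $\bar x_1g_1\pm\bar x_2g_2=0$, and again $x=0$.

The steady state is therefore unique. Equation~(\ref{VAU}) shows that $U\leq e^{-\bar\omega/T}V$, and Eq.~(\ref{bound}) gives Eq.~(\ref{fermi}). In particular, ${\cal C}<1/(1+q)$ for every $\omega>0$.

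When $a=0$, the decomposition~(\ref{VAU}) holds for static resonant qubits at any positions and with any linear coupling to the field, because the thermal weight no longer depends on $m$. {\it A unique steady state of such qubits outside a Schwarzschild black hole always has ${\cal C}<1/2$.}

We now construct configurations that approach the bound. Put $n=2m+1$, and fix $0<\vartheta<\pi/4$ and $\gamma>0$. Place the qubits on opposite poles, with
\beq
r_1=L(\cot\vartheta)^{1/n},\qquad r_2=L(\tan\vartheta)^{1/n},\qquad
g_1=g\cos\vartheta,\qquad g_2=g\sin\vartheta.
\label{config}
\eeq
Choose the gap and the detuning to be
\beq
\omega=\frac{1}{L^2}\left[\frac{\gamma\,{\cal N}_0\,[(2m-1)!!]^2}{|B_m|^2}\right]^{1/n},\qquad
\delta=J\cot2\vartheta,
\label{tuning}
\eeq
where $(-1)!!=1$ and
\beq
B_l=\frac{(2l)!}{l!\,\prod_{k=1}^{l}(kD+2iam)},\qquad
{\cal N}_0=\lim_{\omega\to0}{\cal N}=
\begin{cases}am/(1-q),&am>0,\\ (r_+^2+a^2)T,&am=0.\end{cases}
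\label{Bl}
\eeq
For large $L$ we have $M\ll r_j\ll1/\omega$, so the qubits are far from the hole but well within one wavelength of it. If $am>0$, their transition lies in the superradiant band. The matrices $U,V,H$ all scale as $g^2$. The steady state is thus independent of $g$, which for each $L$ may be taken as small as the weak-coupling limit requires.

Define the unit vectors
\beq
w=(\cos\vartheta,\sin\vartheta),\qquad v=(\sin\vartheta,\cos\vartheta),\qquad d=(\sin\vartheta,-\cos\vartheta).
\eeq
The Appendix proves that, as $L\to\infty$,
\beq
\frac{A}{\Gamma}\to\gamma\,ww^{\mathsf T},\qquad
\frac{U}{\Gamma}\to vv^{\mathsf T},\qquad
J=-\binom{2m}{m}\frac{g_1g_2\,[1+o(1)]}{4\pi\,4^m(r_1+r_2)^n},
\label{limits}
\eeq
uniformly for $\gamma$ in compact subsets of $(0,\infty)$, where
\beq
\Gamma=\binom{2m}{m}\frac{g^2{\cal N}_0}{2\pi n\,4^m|B_m|^2L^{2n}}.
\eeq
These limits have a simple meaning. The multipole moment $\Phi_j$ of the lowest in mode is the same at both qubits, whereas that of the lowest up mode falls off as $r_j^{-n}$. Infinity and the horizon therefore act on two different collective channels, $w$ and $v$.

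By Eq.~(\ref{tuning}), the states $|w\rangle$ and $|d\rangle$ are eigenvectors of $H$, with splitting $2|J|/\sin2\vartheta$. Since $|J|/\Gamma\to\infty$ and $[H,\rho]=O(\Gamma)$ in the steady state, the coherence between them tends to zero. The Hamiltonian drops out of the diagonal elements of Eq.~(\ref{lindblad}) in this basis. Every limit point of the steady states is therefore diagonal in $|00\rangle,|d\rangle,|w\rangle,|11\rangle$. It satisfies the balance equations for the rates~(\ref{rates}) with $U=vv^{\mathsf T}$ and $V=\gamma ww^{\mathsf T}+q\,vv^{\mathsf T}$. The same argument applies if only $\delta/J\to\cot2\vartheta$, so the detuning need not be controlled on the scale of the linewidth.

With $c=\sin2\vartheta$ and $s=\cos2\vartheta$, the rates in units of $\Gamma$ are
\beq
\begin{array}{llll}
00\to d:\ s^2,\quad&d\to00:\ qs^2,\quad&d\to11:\ 0,\quad&11\to d:\ \gamma s^2,\\[2pt]
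00\to w:\ c^2,\quad&w\to00:\ \gamma+qc^2,\quad&w\to11:\ 1,\quad&11\to w:\ \gamma c^2+q.
\end{array}
\label{table}
\eeq
The state $|d\rangle$ neither radiates to infinity nor is excited further by the horizon. It is emptied only by a process that carries the Boltzmann factor $q$. The balance equations at $|11\rangle$, $|d\rangle$ and $|w\rangle$ read
\beq
p_w=(\gamma+q)p_2,\qquad qp_d=p_0+\gamma p_2,\qquad
c^2p_0+(\gamma c^2+q)p_2=(\gamma+qc^2+1)p_w.
\eeq
With $\Xi=(\gamma+qc^2)(\gamma+q)+\gamma s^2$, their unique normalized solution is
\beq
(p_0,p_d,p_w,p_2)=\frac{\bigl(q\,\Xi,\ \Xi+\gamma c^2,\ qc^2(\gamma+q),\ qc^2\bigr)}{(1+q)(\gamma+qc^2)(\gamma+q+1)}.
\label{solution}
\eeq
The steady states therefore converge. For $\gamma\geq2q$, Eq.~(\ref{conc}) and the inequality $\sqrt\Xi\leq\gamma+q+1$ give
\beq
\lim_{L\to\infty}{\cal C}=\frac{c}{(1+q)(\gamma+qc^2)}\left[\gamma-\frac{2q\sqrt\Xi}{\gamma+q+1}\right]
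\geq\frac{\sin2\vartheta}{1+q}\;\frac{\gamma-2q}{\gamma+q}.
\label{Climit}
\eeq

Choosing $\gamma$ large and $\vartheta$ close to $\pi/4$, and then $L$ large, brings ${\cal C}$ arbitrarily close to $1/(1+q)$. Together with Eq.~(\ref{fermi}), this proves Eq.~(\ref{main}). The limiting state is a mixture of the singlet, with weight $1/(1+q)$, and the ground state. The algebra leading from Eq.~(\ref{table}) to Eq.~(\ref{Climit}) holds for every $q>0$, so it also shows that Eq.~(\ref{bound}) is sharp for every $\Lambda=1/q$.

For $m=0$ we recover the value $1/2$ of Ref.~\cite{Men}, now for distant qubits and for every initial state. For $m=1$ the supremum is $0.991$ at $a=0.6M$. As a specific case, take $m=1$, $a=0.8M$, $\gamma=1$ and $r_1/r_2=1.05$, for which the limit~(\ref{Climit}) exceeds $0.996$. For any $a>0$, the supremum tends to one as $m\to\infty$.

These states can also be Bell nonlocal. After a local phase rotation, a state commuting with $N$ has $\langle\sigma^x_1\sigma^x_2\rangle=\langle\sigma^y_1\sigma^y_2\rangle\geq{\cal C}$. Suitable measurements then give a Clauser-Horne-Shimony-Holt value of at least $2\sqrt2\,{\cal C}$~\cite{Horo}. A violation is thus attainable whenever $q<\sqrt2-1$, which for $m=1$ holds if $a\geq0.14M$.

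\subsection{The Boulware vacuum state}

The past Boulware state is obtained by letting $T\to0$ in the thermal weight of Eq.~(\ref{wightman}). Suppose that $am>0$. In the superradiant band one has $V=A$ and ${\cal N}=-K_+$, and the limits~(\ref{limits}) hold with ${\cal N}_0=am$ and $q=0$. By Eq.~(\ref{fixedl}), the $l=m$ and $l=m+1$ terms of $A$ are asymptotically directed along $(g_1,g_2)$ and $(g_1r_1,-g_2r_2)$. Hence $V$ is positive definite for large $L$, and the steady state is unique.

Equation~(\ref{solution}) now gives the pure state $|d\rangle$, with concurrence $\sin2\vartheta$. The supremum is therefore one for every nonzero spin. The Unruh-Starobinskii effect alone creates the entanglement, and the factor $1/(1+q)$ in the Unruh state is the exact cost of Hawking radiation.

\subsection{The Candelas-Chrzanowski-Howard vacuum state}

In this state the in modes are also populated, with occupation number $\nu=(e^{\omega/T}-1)^{-1}$~\cite{CCH}. In terms of the matrices~(\ref{AU}),
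\beq
V_{CCH}=(1+\nu)A+e^{\bar\omega/T}U,\qquad U_{CCH}=\nu A+U.
\eeq
The steady state is again unique. Since $\bar\omega\leq\omega$, we have both $U_{CCH}\leq e^{-\bar\omega/T}V_{CCH}$ and $V_{CCH}\leq e^{\omega/T}U_{CCH}$. Flipping both qubits exchanges loss and gain and preserves the concurrence, so Eq.~(\ref{bound}) applies to each inequality:
\beq
{\cal C}\leq\min\left\{\frac{1}{1+e^{\bar\omega/T}},\ \frac{1}{1+e^{-\omega/T}}\right\}\leq\frac{1}{1+\sqrt q}.
\eeq
For $am>0$ this is strictly below the supremum in the Unruh state. We do not claim that this bound is sharp.

\subsection{The Frolov-Thorne vacuum state}

The Frolov-Thorne prescription assigns to the in modes a thermal weight that depends on $\bar\omega$~\cite{FT,OW,Men}. It gives
\beq
V_{FT}=\frac{A}{1-e^{-\bar\omega/T}}+e^{\bar\omega/T}U.
\eeq
For $am>0$, Eq.~(\ref{limits}) yields
\beq
\frac{V_{FT}}{\Gamma}\to q\,vv^{\mathsf T}-\frac{q\gamma}{1-q}\,ww^{\mathsf T}.
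\eeq
Take a unit vector $x$ orthogonal to $v$. It is not orthogonal to $w$, because $\vartheta<\pi/4$. For large $L$, it follows that $x^\dagger V_{FT}\,x<0$ on a whole interval of frequencies.

Let $f$ be a Schwartz function such that $\hat f(\omega)=\int dt\,f(t)e^{-i\omega t}$ is supported in that interval, and let ${\cal O}=\sum_j\bar x_jg_j\int dt\,f(t)\Phi_j(t)$. The Frolov-Thorne two-point function gives
\beq
\langle{\cal O}{\cal O}^\dagger\rangle=\int\frac{d\omega}{2\pi}\,|\hat f(\omega)|^2\,x^\dagger V_{FT}(\omega)\,x<0.
\eeq
No state of the field can have this property, and no approximation to the dynamics of the qubits has been used. Reference~\cite{Men} considered two explanations for the loss of complete positivity: a breakdown of the Markovian approximation, or a defect of the Frolov-Thorne state. The second is the correct one. Ottewill and Winstanley showed that this two-point function is ill behaved away from the axis, owing to its pole at $\bar\omega=0$~\cite{OW}. The calculation above shows that positivity fails for derivatives of the field even on the axis, and at frequencies away from that pole.

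\section{Conclusions and Perspectives}
\label{conclude}

We have determined the optimal steady-state concurrence of two qubits on the axis of a Kerr black hole in the Unruh state. It is the Fermi function of the horizon, with chemical potential $m\Omega_H$, evaluated at zero frequency. The value $1/2$, which earlier treatments obtained for coincident atoms in a suitable initial state, turns out to be a true ceiling for static atoms outside a nonrotating hole whenever their steady state is unique. Rotation removes this ceiling. It makes the horizon an inverted reservoir, which together with the cold reservoir at infinity pumps the atoms into a nearly pure singlet.

The result has definite limits. We have taken the weak-coupling master equation as the description of the atoms, and have not estimated its error at finite $g$. The atoms are supported test systems with no other source of noise, and they are in causal contact, so this is not entanglement harvesting. Exceeding $1/2$ on the axis requires a transition with $m\geq1$. The supremum is approached but not attained, and the approach is slow, because the rates into $|d\rangle$ are proportional to $\Gamma\cos^22\vartheta$ with $\Gamma\propto L^{-4m-2}$.

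Two questions remain open. Away from the axis a pointlike atom couples to all azimuthal numbers at once, and we do not know whether monopole detectors can exceed $1/2$ there. It would also be useful to repeat the construction for the electromagnetic field. The inequality~(\ref{bound}) would apply unchanged, since it uses only the relation between gain and loss.

\appendix

\section{Low-frequency behavior of the mode sums}
\label{app}

Here we prove Eq.~(\ref{limits}). For fixed $l$, the low-frequency matching goes back to Refs.~\cite{Sta,Page}. We give it with error control, and then supply the estimates, uniform in $l$, that are needed to sum the modes. We set $M=1$ and consider $L\to\infty$, with $r_j/L$ and $\omega L^2$ bounded above and away from zero. The letter $C$ denotes constants independent of $l$ and $L$.

The min-max principle gives $l(l+1)\leq E_l\leq l(l+1)+a^2\omega^2$. Elliptic estimates and the Sobolev inequality on the sphere give $|Z_l|\leq C(1+l)^{2m+2}$. For fixed $l$, the spheroidal harmonic tends smoothly to the spherical one as $\omega\to0$, so that
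\beq
Z_l^2\to\frac{2l+1}{2\cdot4^m}\,\frac{(l+m)!}{(l-m)!\,(m!)^2}.
\label{Zl}
\eeq

\subsection{Behavior near the horizon and near infinity}

In the variable $z$, Eq.~(\ref{radial}) reads $R_{zz}+K_+^2R=(\Delta Q_l+K_+^2)R$. For $r$ below any fixed radius, $|\Delta Q_l+K_+^2|\leq C(1+l)^2e^{Dz}$. The Volterra equation for $R^H_l$ has the kernel $\sin[K_+(z-z')]/K_+$, which is bounded by $z-z'$. Its $k$th iterate is therefore bounded by $[C(1+l)^2]^k/(k!)^2$, and summation gives
\beq
|R^H_l(4)|\leq C^{l+1}.
\label{volH}
\eeq
The same series shows that, for fixed $l$ and $r$, the function $R^H_l$ and its derivative converge as $\omega\to0$ to those of the static solution
\beq
e^{iamz}\,{}_2F_1\!\left(-l,l+1;1+\frac{2iam}{D};\frac{r_+-r}{D}\right)=B_l\,r^l\,[1+O(1/r)].
\label{static}
\eeq
The hypergeometric function is a polynomial, and its leading coefficient is the nonzero number $B_l$ of Eq.~(\ref{Bl}).

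The function $u=(r^2+a^2)^{1/2}R$ satisfies $u_{r_*r_*}+\omega^2u={\cal V}u$. For $r\geq4$,
\beq
{\cal V}=\frac{l(l+1)}{r^2}+O\!\left(\frac{(1+l)^2}{r^3}+\frac{\omega}{r^2}\right).
\eeq
The Volterra equation at infinity and Gr\"onwall's inequality give, for $R=R^\infty_l$,
\beq
|u(r)|\leq\exp\bigl[C(1+l)^2/(\omega r)\bigr].
\label{volI}
\eeq
For fixed $l$ and fixed $\xi=\omega r$, dominated convergence in the same equation shows that $u$ and $du/d\xi$ tend to $i^{l+1}\xi h^{(1)}_l(\xi)$ and its derivative. Here $h^{(1)}_l$ is the spherical Hankel function, and
\beq
i^{l+1}\xi h^{(1)}_l(\xi)=i^l(2l-1)!!\,\xi^{-l}[1+O(\xi)]\qquad(\xi\to0).
\label{hankel}
\eeq

\subsection{Fixed angular momentum}

For fixed $l$ and $4\leq r\leq1/\omega$, the function $f=\sqrt\Delta\,R$ obeys
\beq
f''=\left[\frac{l(l+1)}{r^2}+e(r)\right]f,\qquad e(r)=O(r^{-3}+\omega^2).
\eeq
Introduce $F_+=(lf+rf')/(2l+1)$ and $F_-=[(l+1)f-rf']/(2l+1)$. Then $f=F_++F_-$ and
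\beq
rF_+'=(l+1)F_++\frac{r^2e\,f}{2l+1},\qquad rF_-'=-lF_--\frac{r^2e\,f}{2l+1}.
\eeq
On the interval $\varrho\leq r\leq1/(\varrho\omega)$, with $\varrho$ large and fixed, one has $\int r|e|\,dr=O(1/\varrho)$.

For $R^H_l$ we integrate outward from $r=\varrho$, with initial data given by Eq.~(\ref{static}). For $R^\infty_l$ we integrate inward from $r=1/(\varrho\omega)$, with initial data given by Eq.~(\ref{hankel}). In each case the unperturbed system keeps the leading rescaled component constant and damps the other. Gr\"onwall's inequality gives, throughout the interval,
\begin{align}
R^H_l:\qquad& r^{-l-1}(F_+,F_-)=(B_l,0)+O(1/\varrho)+o(1),\\
R^\infty_l:\qquad& (\omega r)^l(F_+,F_-)=\bigl(0,i^l(2l-1)!!\bigr)+O(1/\varrho)+o(1).
\end{align}
The radii $r_j$ lie in this interval for large $L$, and $\varrho$ is arbitrary. Evaluating the Wronskian there gives ${\cal W}_l\simeq-i^l(2l+1)!!\,B_l\,\omega^{-l}$, where $\simeq$ means that the ratio of the two sides tends to one. Consequently
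\beq
\frac{R^H_l(r_j)}{{\cal W}_l}\simeq-\frac{(-i\omega r_j)^l}{(2l+1)!!},\qquad
\frac{R^\infty_l(r_j)}{{\cal W}_l}\simeq-\frac{r_j^{-l-1}}{(2l+1)B_l},\qquad
G_l(r_2,r_1)\simeq\frac{r_2^{\,l}}{(2l+1)\,r_1^{\,l+1}}.
\label{fixedl}
\eeq

\subsection{Large angular momentum}

Let $r_A=4$, $r_B=l/(4\omega)$ and $\hat r=r-1$. On $[r_A,r_B]$ we have $K^2/\Delta\leq2(17l/64+m/4)^2$. Hence there is an $l_0\geq4$, independent of $L$, such that $Q_l\geq\frac l2(\frac l2+1)$ on this interval for all $l\geq l_0$. We assume $l\geq l_0$ in this subsection. Since
\beq
\bigl(\Delta(\hat r^{\,p})'\bigr)'=p(p+1)\hat r^{\,p}-\tfrac14D^2p(p-1)\hat r^{\,p-2},
\eeq
the functions $\hat r^{\pm l/2}$ are supersolutions of Eq.~(\ref{radial}).

Let $y_A$ be the real solution equal to one at $r_A$ and zero at $r_B$, and let $y_B$ be the one with these values interchanged. The maximum principle gives
\beq
0\leq y_A\leq(\hat r_A/\hat r)^{l/2},\qquad0\leq y_B\leq(\hat r/\hat r_B)^{l/2}.
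\eeq
Their Wronskian is $\tau=\Delta(r_A)y_B'(r_A)>0$. As $\Delta y_B'$ is increasing, $\tau\leq Cy_B(r_A+1)\leq(C\omega)^{l/2}$.

By Eqs.~(\ref{volH}) and~(\ref{volI}), both $|R^H_l(r_A)|$ and $|R^\infty_l(r_B)|$ are at most $X=C^l$. For small $\omega$ we then have $2\tau X^2\leq\omega$, uniformly in $l\geq l_0$. Any solution can be written as $R=R(r_A)y_A+R(r_B)y_B$, so its conserved flux is
\beq
\Delta\,\mathrm{Im}(\bar RR')=\tau\,\mathrm{Im}\bigl[\overline{R(r_A)}R(r_B)\bigr].
\eeq
This flux equals $-K_+$ for $R^H_l$ and $\omega$ for $R^\infty_l$. For small $\omega$ one has $|K_+|\geq\omega$, whether or not $am$ vanishes. It follows that
\beq
|R^H_l(r_B)|,\ |R^\infty_l(r_A)|\ \geq\ \frac{\omega}{\tau X}\ \geq\ 2X.
\eeq
In the expression ${\cal W}_l=\tau[R^H_l(r_A)R^\infty_l(r_B)-R^H_l(r_B)R^\infty_l(r_A)]$, the second product therefore dominates, and $|{\cal W}_l|\geq\frac12\tau|R^H_l(r_B)R^\infty_l(r_A)|$. We conclude that
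\beq
\frac{|R^H_l(r_j)|}{|{\cal W}_l|},\ \frac{|R^\infty_l(r_j)|}{|{\cal W}_l|}
\ \leq\ \frac{2X}{\omega}\bigl[y_A(r_j)+y_B(r_j)\bigr]\ \leq\ L^2\left(\frac CL\right)^{l/2}.
\label{tail}
\eeq

For the Green function we write
\beq
G_l(r,r_1)=G^D_l(r,r_1)+G_l(r_A,r_1)\,y_A(r)+G_l(r_B,r_1)\,y_B(r),
\eeq
where $G^D_l$ is the Dirichlet Green function of $[r_A,r_B]$. The function $\hat r_1(\hat r_</\hat r_>)^{l/2}/[l\Delta(r_1)]$ is a supersolution on each side of $r_1$ and has the same jump in its derivative as $G^D_l$. It therefore bounds $G^D_l\geq0$ from above. The other two terms are controlled by Eq.~(\ref{tail}) and by the bound $X$ at the end points. Since $\hat r_2/\hat r_1\leq r_2/r_1$, we obtain
\beq
|G_l(r_2,r_1)|\leq\frac CL\left(\frac{r_2}{r_1}\right)^{l/2}+L^2\left(\frac CL\right)^{l}.
\label{tailG}
\eeq

\subsection{Summation}

By Eq.~(\ref{tail}) and the polynomial bound on $Z_l$, the terms of Eq.~(\ref{AU}) with $l$ above a sufficiently large fixed value contribute $o(\Gamma)$. By Eq.~(\ref{fixedl}), each of the finitely many remaining terms with $l>m$ is smaller than the $l=m$ term by a factor $O(L^{-2(l-m)})$. The $l=m$ terms give
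\beq
A_{jk}\simeq\frac{Z_m^2\,\omega^n}{\pi\,(n!!)^2}\,g_jg_k,\qquad
U_{jk}\simeq\frac{Z_m^2\,{\cal N}_0}{\pi n^2|B_m|^2}\,\frac{g_jg_k}{(r_jr_k)^n}.
\eeq
Equation~(\ref{config}) implies $g_j=g\,w_j$ and $g_j/r_j^n=g\,v_j/L^n$. With Eqs.~(\ref{tuning}) and~(\ref{Zl}), this proves the first two limits in Eq.~(\ref{limits}).

Finally, $r_2/r_1<1$ is fixed, so Eq.~(\ref{tailG}) allows dominated convergence in the sum~(\ref{exchange}) multiplied by $L^n$. Using Eqs.~(\ref{Zl}) and~(\ref{fixedl}), with $k=l-m$, we find
\beq
J\simeq-\frac{g_1g_2}{4\pi\,4^m(m!)^2}\sum_{k=0}^\infty\frac{(k+2m)!}{k!}\,\frac{(-r_2)^k}{r_1^{\,k+n}}
=-\binom{2m}{m}\frac{g_1g_2}{4\pi\,4^m(r_1+r_2)^n}.
\eeq
This is the last statement in Eq.~(\ref{limits}).

\end{document}
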